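# Global well-posedness of the defocusing cubic fourth-order Schrödinger equation below $H^{-1/2}(\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic fourth-order Schrödinger equation on the line is known to be globally well-posed in $H^s$ for $s\ge-\frac12$, and its flow is not locally uniformly continuous just below that exponent. We prove that the defocusing equation is nevertheless globally well-posed for $s\ge-\frac12-\frac1{425}$. The main ingredient is that the $L^2$ Lipschitz constant of the defocusing cubic NLS flow grows at most polynomially in time. For the focusing equation we obtain a logarithmic improvement, and we show that our difference estimate fails in every $H^s$ with $s<-\frac12$.

## 1. Introduction

We consider
$$iu_t=\partial_x^4u+\nu|u|^2u,\qquad (t,x)\in\mathbb R^2,\tag{1}$$
which is defocusing for $\nu=1$ and focusing for $\nu=-1$.

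**Known results.** Seong [12] proved that (1) is globally well-posed in $H^s$ for $s\ge-\frac12$, and that the flow is not locally uniformly continuous for $-\frac{15}{14}<s<-\frac12$. Brun, Li, Liu and Zine [1] extended the well-posedness result to other dispersion orders, with the same threshold for (1). Norm inflation occurs for $s<-\frac76$ (Choffrut and Pocovnicu [2]).

For $-\frac34<s<-\frac12$, Seong [13] obtained local a priori bounds and weak solutions. He left uniqueness and continuous dependence open, for lack of an estimate on differences. To my knowledge, well-posedness was not known for any $s<-\frac12$, even locally in time.

For the cubic NLS, the analogous threshold $L^2$ was crossed by Harrop-Griffiths, Killip and Vişan [6] using complete integrability. For non-integrable variants of that equation, Ifrim, Martinez and Tataru [8] obtain a priori bounds below $L^2$.

**New results.** Let $\|f\|_{\mathcal H}^2=\int b(\xi)|\hat f(\xi)|^2d\xi$, in one of the following two settings.

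* **(a)** $\nu=1$, $0<\varepsilon\le\frac1{425}$ and $b=\langle\xi\rangle^{-1-2\varepsilon}$. Thus $\mathcal H=H^{-1/2-\varepsilon}$.
* **(b)** $\nu=\pm1$ and $b=\langle\xi\rangle^{-1}(1+\log\langle\xi\rangle)^{-1/2}$. Thus $\mathcal H\supsetneq H^{-1/2}$. Here we put $\varepsilon=\frac1{425}$.

The auxiliary spaces $Z^r$ are defined in Section 4.

**Theorem 1.** *In both settings, (1) is globally well-posed in $\mathcal H$. Every $u_0\in\mathcal H$ has a unique solution $u\in C(\mathbb R;\mathcal H)$ that lies in $Z^{5\varepsilon}$ on compact time intervals. The map $u_0\mapsto u\in C([-T,T];\mathcal H)$ is continuous for every $T$, it extends the flow on smooth data, and*
$$\|u(t)\|_{\mathcal H}\le C(1+|t|+\|u_0\|_{\mathcal H})^C.$$
*Moreover, for data in a sufficiently small ball of $\mathcal H$ about $0$,*
$$\sup_{0\le t\le1}\|u(t)-u'(t)\|_{H^{-1}}\le C\|u_0-u_0'\|_{\mathcal H}.\tag{2}$$

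The proof rests on a result about the cubic NLS
$$iq_t=-q_{xx}+2\nu|q|^2q.\tag{3}$$

**Theorem 2.** *Let $\nu=1$. If $q,q'$ solve (3) and have $L^2$ norm at most $M$, then*
$$\|q(t)-q'(t)\|_{2}\le C(1+|t|M^4)^8\,\|q(0)-q'(0)\|_{2}.$$
*The same constant bounds the $L^2$ propagator of the equation linearized about an $H^1$ solution with $L^2$ norm at most $M$.*

The sign plays no role for $s\ge-\frac12$. Below that exponent it does.

**Theorem 3.** *Let $\nu=-1$, $s<-\frac12$, $k\ge0$ and $\delta,T>0$. There is no constant $C$ such that $\|u(T)-u'(T)\|_{H^{-k}}\le C\|u(0)-u'(0)\|_{H^k}$ for all $H^\infty$ solutions of (1) whose data have $H^s$ norm less than $\delta$.*

The number $\frac1{425}$ is not optimized. Well-posedness of the focusing equation in $H^s$, $s<-\frac12$, is not decided here.

**Method.** At frequency $N$, an $H^{-1/2-\varepsilon}$ solution behaves linearly only for time $N^{-4\varepsilon}$. Gronwall's inequality therefore costs $\exp(CN^{4\varepsilon})$ on differences. We cut the frequency axis into narrow windows, on each of which (1) is the cubic NLS up to a power-saving error. Theorem 2 replaces the exponential by $N^{32\varepsilon}$, which the saving absorbs.

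Approximation by the cubic NLS was used to prove ill-posedness in [3, 12]. Section 6 is a version of the $I$-method [4]. Lemma 4 uses Sym's formula [14] and a relative energy in the spirit of Jerrard and Smets [9].

## 2. Preliminaries

We write $D=-i\partial_x$ and $L^pL^q=L^p_tL^q_x$. The operator $P_E$ is the sharp Fourier projection onto $E\subset\mathbb R$. Implicit constants may depend on $\varepsilon$. Data in $H^\infty$ give global smooth solutions of (1), depending smoothly on the data.

For either sign, (3) is globally well-posed in $L^2$ [15]. It conserves $M=\|q\|_2$ and preserves $H^1$ and the Schwartz class. Iterating the local theory on intervals of length $cM^{-4}$ gives
$$\|q\|_{L^4([0,T];L^\infty)}^4\lesssim M^4(1+TM^4).\tag{4}$$
By Gronwall's inequality, Theorem 2 therefore holds for either sign if its constant is replaced by
$$C\exp(C|t|M^4).\tag{5}$$

Let $\omega(\xi)=\xi^2$ in Section 3 and $\omega(\xi)=\xi^4$ afterwards. On an interval $J=[t_0,t_1]$, of length at most $1$ in all estimates, put
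$$\mathcal L=i\partial_t-\omega(D),\qquad \|f\|_Y=\|f(t_0)\|_2+\|\mathcal Lf\|_{L^1L^2}.$$
By Duhamel's formula, $f$ is a superposition of truncated free waves $1_{t\ge t'}e^{-it\omega(D)}\phi_{t'}$ whose $L^2$ norms have total $\|f\|_Y$. Estimates for free waves on subintervals thus transfer to $Y$. We use three facts.

**(Y1)** We have $\|f\|_{L^\infty L^2}\le\|f\|_Y$. For disjoint sets $E$, Minkowski's inequality gives $\sum_E\|P_Ef\|_Y^2\le\|f\|_Y^2$, and likewise for $L^1L^2$.

**(Y2)** Let $B(f,g)$ be obtained from $f\bar g$ by inserting a bounded multiplier in the frequencies $\xi_1,\xi_2$ of $f,g$. If the multiplier is supported where $|\omega'(\xi_1)-\omega'(\xi_2)|\gtrsim\Gamma$, then
$$\|B(f,g)\|_{L^2L^2}\lesssim\Gamma^{-1/2}\|f\|_Y\|g\|_Y.$$
For free waves this is Plancherel's theorem after the change of variables $(\xi_1,\xi_2)\mapsto(\xi_1-\xi_2,\omega(\xi_1)-\omega(\xi_2))$. This map is injective off the diagonal by strict convexity.

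**(Y3)** If $\omega=\xi^4$ and $\hat f$ is supported where $\langle\xi\rangle\sim N$, then
$$\|f\|_{L^4L^\infty}\lesssim N^{-1/2}\|f\|_{L^\infty L^2}^{3/4}\|f\|_Y^{1/4}\le N^{-1/2}\|f\|_Y.$$
The weaker bound follows from $\||D|^{1/2}e^{-it\partial_x^4}\phi\|_{L^4L^\infty}\lesssim\|\phi\|_2$ (see [10, 12]), and from Bernstein's inequality if $N\sim1$. For the stronger one we subdivide time, as in [11]. Split $J$ into at most $2\|f\|_Y/\|f\|_{L^\infty L^2}$ intervals, on each of which the $L^1L^2$ norm of $\mathcal Lf$ is at most $\|f\|_{L^\infty(J;L^2)}$. Apply the weaker bound on each and sum fourth powers.

## 3. Proof of Theorem 2

By scaling, time reversal, density, and integration along the segment joining two data, it suffices to prove the following. Let $q$ be a Schwartz solution of (3) with $\nu=1$ and $\|q\|_2\le1$. Let $w_0$ be Schwartz. Let $w$ be the derivative at $\theta=0$ of the solution with data $q(0)+\theta w_0$, $\theta\in\mathbb R$, so that
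$$iw_t=-w_{xx}+4|q|^2w+2q^2\bar w.$$
Then for every integer $T\ge1$,
$$S:=\sup_{0\le t\le T}\|w(t)\|_2\lesssim T^8\|w_0\|_2.\tag{6}$$
A dot denotes $\partial_\theta|_{\theta=0}$. By (4), $\int_0^T\|q\|_\infty dt\lesssim T$.

Equation (3) is the compatibility condition of the Zakharov–Shabat system [5]
$$\psi_x=U\psi,\qquad \psi_t=V\psi,\tag{7}$$
where
$$U=-i\lambda\sigma_3+Q,\quad V=-2i\lambda^2\sigma_3+2\lambda Q+i\sigma_3(Q_x-Q^2),\quad Q=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},$$
and $\sigma_3=\operatorname{diag}(1,-1)$. With $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the map $\Psi(\lambda)\mapsto\sigma_1\overline{\Psi(\bar\lambda)}\sigma_1$ preserves matrix solutions.

Fix $(t_1,y)\in[0,T]\times\mathbb R$. Let $\Phi(t,x;\lambda)$ be the matrix solution of (7) equal to the identity at $(t_1,y)$. It is entire in $\lambda$ and has determinant $1$.

### 3.1. A point at time zero where $\Phi$ is polynomially bounded

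**Lemma 4.** *For each real $\lambda$ there is $x_0$ such that $|\Phi(0,x_0;\lambda+\zeta)|\lesssim T$ for all complex $|\zeta|\le2T^{-3/2}$.*

*Proof.* **Step 1: algebra.** For real $\lambda$, the symmetry gives $\Phi=\left(\begin{smallmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{smallmatrix}\right)$ with $|\alpha|^2-|\beta|^2=1$. Hence $\Phi^{-1}=\sigma_3\Phi^*\sigma_3$ and
$$H:=\Phi^*\Phi=h\begin{pmatrix}1&n\\\bar n&1\end{pmatrix},\qquad h=|\alpha|^2+|\beta|^2\ge1,\quad n=\frac{2\bar\alpha\beta}h,\quad |n|^2=1-h^{-2}.$$
For $k\in\mathbb C$,
$$\Phi^*\begin{pmatrix}0&k\\\bar k&0\end{pmatrix}\Phi=\begin{pmatrix}j_0&j_1\\\bar j_1&j_0\end{pmatrix},\qquad j_0=2\operatorname{Re}(k\bar\alpha\bar\beta),\quad j_1=k\bar\alpha^2+\bar k\beta^2.$$
Direct computation gives $j_1-nj_0=(k\bar\alpha^2-\bar k\beta^2)/h$ and $\operatorname{Re}\big(\bar n(j_1-nj_0)\big)=j_0/h^2$. Therefore
$$|j_0|\le|k|h,\qquad|j_1-nj_0|\le|k|,\qquad\big|\operatorname{Re}\big(\bar n(j_1-nj_0)\big)\big|\le|k|/h.\tag{8}$$
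Since $H_x=2\Phi^*Q\Phi$, the choice $k=2q$ gives
$$|h_x|\le2|q|h,\qquad|n_x|\le2|q|/h.\tag{9}$$
In particular, $h$ changes by at most a factor $e^2$ over a unit interval in $x$.

**Step 2: new coordinates.** Put $\mathcal M=i\sigma_3\Phi^{-1}\partial_\lambda\Phi$. Then $\mathcal M(t_1,y)=0$, and (7) gives
$$\mathcal M_x=H,\qquad\mathcal M_t=4\lambda H+\Phi^*(2i\sigma_3Q)\Phi.$$
So $\mathcal M=\left(\begin{smallmatrix}m&z\\\bar z&m\end{smallmatrix}\right)$ with $m$ real. Since $m_x=h\ge1$, we may use $(t,m)$ as global smooth coordinates. Write $z=Z(t,m)$. Then $Z_m=n$ and $Z_t=z_t-nm_t=j_1-nj_0$, with $k=2iq$. By (8),
$$|Z_t|\le2|q|,\qquad|\operatorname{Re}(\bar nZ_t)|\le2|q|/h.\tag{10}$$

**Step 3: $h\lesssim T^2$ on the curve $m=0$, $0\le t\le T$.** Suppose that $h=e^2R$ at the point of this curve with $t=t_0$, where $R\ge2$. At time $t_0$, by (9), the set $|m|\le R$ lies within $x$-distance $1$ of that point. On this set $h\sim R$, and $|n-\mathbf e|\lesssim1/R$ for a constant $\mathbf e$ of modulus one. Define
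$$d=1-\operatorname{Re}(\bar{\mathbf e}n)=\tfrac12\big(|n-\mathbf e|^2+h^{-2}\big),\qquad E(t)=\int\varphi(m)^2d(t,m)\,dm,$$
where $\varphi=(1-|m|/R)_+$. Then $E(t_0)\lesssim1/R$.

By (10), $|\operatorname{Re}(\bar{\mathbf e}Z_t)|\le2|q|(|n-\mathbf e|+h^{-1})\le4|q|\sqrt d$. Using $n=Z_m$ and integrating by parts,
$$|E'(t)|=\Big|\int2\varphi\varphi'\operatorname{Re}(\bar{\mathbf e}Z_t)\,dm\Big|\lesssim\|q(t)\|_\infty R^{-1/2}E(t)^{1/2}.$$
Hence $E(t_1)\lesssim T^2/R$.

On the other hand, $h=1$ at $(t_1,y)$. At time $t_1$, the condition $|m|\le1$ implies $|x-y|\le1$, and so $h\le e^2$. Thus $E(t_1)\gtrsim1$, and $R\lesssim T^2$.

**Step 4: complex $\zeta$.** Write $\Phi(\lambda+\zeta)=\Phi(\lambda)G$. Then $G(t_1,y)$ is the identity, and
$$G_x=-i\zeta\sigma_3\mathcal M_xG,\qquad G_t=-i\sigma_3(\zeta\mathcal M_t+2\zeta^2H)G.$$
Along the curve $m=0$, (10) and Step 3 give
$$|dG/dt|\lesssim\big(|\zeta|\,\|q\|_\infty+|\zeta|^2T^2\big)|G|.$$
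So $|G|\lesssim1$ on the curve, while $|\Phi(\lambda)|\lesssim\sqrt h\lesssim T$. Take $x_0$ to be the position of the curve at time $0$. ∎

### 3.2. Encoding the linearized solution

For $\operatorname{Im}\lambda>0$, let $\psi^\mp$ be the Jost solutions of (7), normalized by
$$e^{i(\lambda x+2\lambda^2t)}\psi^-\to\binom10\quad(x\to-\infty),\qquad e^{-i(\lambda x+2\lambda^2t)}\psi^+\to\binom01\quad(x\to+\infty).$$
We use the standard consequences of their Volterra equations [5]: they are holomorphic in $\lambda$ and smooth in $(t,x,\theta)$, and these limits may be differentiated in $\theta$.

Let $\Psi=(\psi^-,\psi^+)$, extended to $\operatorname{Im}\lambda<0$ by the symmetry above. Put
$$W=\dot\Psi\Psi^{-1},\qquad R_\lambda=(\partial_x+2i\lambda)^{-1}.$$

**Lemma 5.** *The matrix $\Psi$ is invertible. With $\eta=|\operatorname{Im}\lambda|>0$, at every $(t,x)$,*
$$|W|\lesssim\eta^{-3}\|w(t)\|_2\quad\text{if }\eta\le1,\qquad|W_{12}-R_\lambda w|\lesssim(\eta^{-3}+\eta^{-3/2})\|w(t)\|_2\quad\text{for all }\eta.$$

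*Proof.* Fix $t$, normalize $\|w(t)\|_2\le1$, and let $\operatorname{Im}\lambda>0$. Put $\eta_*=\min(\eta,1)$. Solutions of (7) satisfy
$$\partial_x(|\psi_1|^2-|\psi_2|^2)=2\eta|\psi|^2,\qquad\big|\partial_x|\psi|^2\big|\le2(\eta+|q|)|\psi|^2.$$
Hence $|\psi_2^+|^2-|\psi_1^+|^2=2\eta\int_x^\infty|\psi^+|^2\gtrsim\eta_*|\psi^+(x)|^2$. So $f=\psi_1^+/\psi_2^+$ satisfies
$$\rho:=1-|f|^2\gtrsim\eta_*,\qquad f_x=-2i\lambda f+q-\bar qf^2.$$
The operator $R_\lambda F(x)=-\int_x^\infty e^{2i\lambda(x'-x)}F(x')dx'$ has norm $O(\eta^{-1})$ on $L^2$, and $O(\eta^{-1/2})$ from $L^2$ to $L^\infty$. Since $f=R_\lambda(q-\bar qf^2)$,
$$\|f\|_2\lesssim\eta^{-1},\qquad\|f\|_\infty\lesssim\min(1,\eta^{-1/2}).$$

Next,
$$\dot f_x=(-2i\lambda-2\bar qf)\dot f+w-\bar wf^2,\qquad\rho_x=-4\eta|f|^2-2\rho\operatorname{Re}(\bar qf).$$
Thus $p=\dot f/\rho$ solves $p_x=cp+(w-\bar wf^2)/\rho$, where $\operatorname{Re}c=2\eta+4\eta|f|^2/\rho\ge2\eta$. Also $p\to0$ at $+\infty$. It follows that
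$$|\dot f(x)|\le|p(x)|\lesssim\eta_*^{-1}\int_x^\infty e^{-2\eta(x'-x)}|w(x')|\,dx',$$
and so $\|\dot f\|_2\lesssim\eta_*^{-1}\eta^{-1}$ and $\|\dot f\|_\infty\lesssim\eta_*^{-1}\eta^{-1/2}$.

Since $\partial_x\psi_2^+/\psi_2^+=i\lambda+\bar qf$,
$$\ell_+:=\dot\psi_2^+/\psi_2^+=-\int_x^\infty(\bar wf+\bar q\dot f)=O(\eta_*^{-1}\eta^{-1}).$$
By reflection, $g=\psi_2^-/\psi_1^-$ and $\ell_-=\dot\psi_1^-/\psi_1^-$ obey the same bounds as $f$ and $\ell_+$.

Now $\Psi=F\operatorname{diag}(\psi_1^-,\psi_2^+)$, where $F=\left(\begin{smallmatrix}1&f\\g&1\end{smallmatrix}\right)$ and $|\det F|\gtrsim\eta_*$. So $\Psi$ is invertible, and
$$W=\dot FF^{-1}+F\operatorname{diag}(\ell_-,\ell_+)F^{-1},\qquad W_{12}=\frac{\dot f+f(\ell_+-\ell_-)}{1-fg}.$$
This proves both claims for $\eta\le1$. For $\eta\ge1$ it gives $W_{12}-\dot f=O(\eta^{-3/2})$, and also
$$\dot f-R_\lambda w=-R_\lambda(2\bar qf\dot f+\bar wf^2)=O(\eta^{-3/2}).$$
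The same argument bounds $W_{21}-(\partial_x-2i\lambda)^{-1}\bar w$. This covers the lower half-plane, because $W(\lambda)=\sigma_1\overline{W(\bar\lambda)}\sigma_1$. ∎

### 3.3. A pointwise bound

For $F$ holomorphic off $\mathbb R$, define its jump by
$$[F](\chi)=\lim_{\eta\downarrow0}\int\chi(\lambda)\big(F(\lambda+i\eta)-F(\lambda-i\eta)\big)d\lambda.$$
We use the following rescaled form of [7, Theorem 3.1.11]. Suppose that $|F|\le A(r/\eta)^3$ for $|\operatorname{Re}\lambda-\lambda_0|\le r$ and $0<\eta=|\operatorname{Im}\lambda|\le r$. Suppose that $\chi\in C_c^\infty(\lambda_0-r,\lambda_0+r)$ and $|\chi^{(j)}|\lesssim_jr^{-j}$. Then the limit exists and
$$|[F](\chi)|\lesssim Ar.\tag{11}$$

Fix $\phi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\phi(\cdot-k)=1$. Let $\kappa\ge1$ and $\chi(\lambda)=\phi(-2\lambda/\kappa)$. The jump of $1/(i(\xi+2\lambda))$ is $-2\pi\delta(\xi+2\lambda)$, so $[R_\lambda w](\chi)=-\pi\phi(D/\kappa)w$. Lemma 5 and (11) with $r=\kappa$ give
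$$|\phi(D/\kappa)w(t_1,y)|\lesssim\big|[W(t_1,y)](\chi)\big|+\kappa^{-1/2}S.$$

Split $\chi$ into $O(\kappa/r)$ bumps at scale $r=T^{-3/2}$. For each bump, apply Lemma 4 at its centre and write $\Phi_0=\Phi(0,x_0;\cdot)$. We have $\Psi(0,x_0)=\Phi_0\Psi(t_1,y)$. Differentiating in $\theta$, with $x_0$ fixed,
$$W(t_1,y)=\Phi_0^{-1}W(0,x_0)\Phi_0-\Phi_0^{-1}\dot\Phi_0.$$
The last term is entire in $\lambda$, so it has no jump. By Lemmas 4 and 5, the first term is $O(T^2\eta^{-3}\|w_0\|_2)$ on the square required for (11). Each bump therefore contributes $O(T^2r^{-2}\|w_0\|_2)$.

Put $w_k=\phi(D/\kappa-k)w$. Sum over the bumps, and use Galilean invariance to pass from $k=0$ to general $k$. Since $(t_1,y)$ was arbitrary,
$$\sup_k\sup_{0\le t\le T}\|w_k(t)\|_\infty\lesssim\kappa T^{13/2}\|w(0)\|_2+\kappa^{-1/2}S.\tag{12}$$

### 3.4. Proof of (6)

We have $\frac d{dt}\|w\|_2^2=4\operatorname{Im}\int(q\bar w)^2dx$. On a unit interval $J\subset[0,T]$, (4) gives $\|q\|_Y\lesssim1$ and $\|w\|_Y\lesssim S$. Define $q_k$ like $w_k$, and write
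$$q\bar w=B+B',\qquad B=\sum_{|k-l|\le2}q_k\bar w_l.$$
The function $B'$ has frequencies $|\xi|\ge\kappa$. Hence (Y2) gives
$$\Big|\iint\big((q\bar w)^2-B^2\big)\Big|=\Big|\iint B'\big(2P_{\{|\xi|\ge\kappa\}}(q\bar w)-B'\big)\Big|\lesssim\kappa^{-1}S^2.$$

Expand $B^2$ into terms $q_k\bar w_lq_{k'}\bar w_{l'}$ with $|k-l|,|k'-l'|\le2$. If $|k-k'|\ge5$, apply (Y2) to $q_k\bar w_{l'}$ and $q_{k'}\bar w_l$. By (Y1) and Cauchy–Schwarz, these terms total $O(\kappa^{-1}S^2)$. The remaining terms total $O(\sup_l\|w_l\|^2_{L^\infty L^\infty})$, because $\sum_k\|q_k(t)\|_2^2\lesssim1$.

Summing over $J$ and using (12),
$$S^2\le\|w(0)\|_2^2+C_0T\big(\kappa^{-1}S^2+\kappa^2T^{13}\|w(0)\|_2^2\big)$$
for some $C_0\ge1$. The choice $\kappa=2C_0T$ proves (6), and hence Theorem 2. ∎

## 4. Trilinear estimates

From now on $\mathcal L=i\partial_t-\partial_x^4$. Let $P_1$ project onto $|\xi|<2$, and let $P_N$ project onto $N\le|\xi|<2N$ for dyadic $N\ge2$. Put
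$$\Pi_N=\sum_{N/2\le N'\le2N}P_{N'},\qquad\tilde P_N=\sum_{N/8\le N'\le8N}P_{N'},\qquad\|f\|_{Z^r}=\sup_NN^{-1/2-r}\|P_Nf\|_Y.$$
We write $\tilde f=\tilde P_Nf$ when $N$ is understood.

Given $K>0$, let $f^k=P_{[kK,(k+1)K)}f$ and $f^{(k)}=f^{k-1}+f^k+f^{k+1}$. Split $f_1\bar f_2f_3=\mathcal N_K+\mathcal F_K$, where
$$\mathcal N_K=\sum_kf_1^{(k)}\overline{f_2^k}f_3^{(k)},$$
$$\mathcal F_K=\Big[\sum_k(f_1-f_1^{(k)})\overline{f_2^k}\Big]f_3+\sum_kf_1^{(k)}\Big[\overline{f_2^k}(f_3-f_3^{(k)})\Big].$$
In $\mathcal N_K$, each input frequency is within $4K$ of the output frequency. In each square bracket, the two frequencies differ by at least $K$.

Suppose $\hat f_j$ is supported where $\langle\xi\rangle\sim N_j$. Apply (Y2) to the brackets and (Y3) to the remaining factor, and sum in $k$ by (Y1). This gives
$$\|\mathcal F_K\|_{L^1L^2}\lesssim\Gamma^{-1/2}\min(N_1,N_3)^{-1/2}\prod_j\|f_j\|_Y.\tag{13}$$
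Since $|\xi^3-\xi_2^3|\gtrsim|\xi-\xi_2|(\xi^2+\xi_2^2)$, we may always take $\Gamma=K^3$. If $\hat f_2$ is supported where $|\xi|\sim N_2$, we may take $\Gamma=KN_2^2$.

**Lemma 6.** *We have* $\ \big\|\Pi_N\big(f_1\bar f_2f_3-\tilde f_1\overline{\tilde f_2}\tilde f_3\big)\big\|_{L^1L^2}\lesssim\prod_j\|f_j\|_{Z^{1/10}}$.

*Proof.* Expand into dyadic pieces. In each term, some $N_j\notin[N/8,8N]$. Let $N_*=\max N_j$. Either $N_*\ge16N$, or $N_*\le8N$ and some $N_j\le N/16$. In both cases, some input frequency is at distance more than $N_*/32$ from the support of $\Pi_N$.

So $\Pi_N\mathcal N_K=0$ for $K=N_*/128$. By (13), the term is $O\big(N_*^{-3/2+1+3/10}\prod_j\|f_j\|_{Z^{1/10}}\big)$. This is summable over $N_1,N_2,N_3$. ∎

By Lemma 6 and (Y3), the dyadic expansion of $P_N(f_1\bar f_2f_3)$ converges absolutely in $L^1L^2$, with norm $O(N^{4/5}\prod_j\|f_j\|_{Z^{1/10}})$. So the product is a bounded map $(Z^{1/10})^3\to L^1H^{-1}$. In particular, for $u\in Z^{5\varepsilon}$,
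$$|u|^2u=\lim_{R\to\infty}|P_{[-R,R]}u|^2P_{[-R,R]}u\quad\text{in }L^1H^{-1}.$$

A **solution** on a compact interval $J$ is a function $u\in C(J;\mathcal H)\cap Z^{5\varepsilon}$ satisfying (1) in the sense of distributions. We call it **$\delta$-small** if $|J|\le1$ and $\sup_J\|u\|_{\mathcal H}\le\delta$. We take $J=[0,\tau]$ and $\delta$ sufficiently small. Implicit constants in the rest of this section and in Section 5 do not depend on $\delta$.

**Lemma 7.** *Let $u$ be a $\delta$-small solution and $E\subset\{\langle\xi\rangle\sim N\}$. Then*
$$\|u\|_{Z^{5\varepsilon}}\lesssim\delta,\qquad\|P_Eu\|_{L^4L^\infty}\lesssim\delta N^{2\varepsilon},\qquad\|P_Nu\|_Y\lesssim N^{4\varepsilon}\|\tilde P_Nu\|_{L^\infty L^2}+1.$$

*Proof.* Let $X=\|u\|_{Z^{5\varepsilon}}$ and $X'=\|u\|_{Z^{1/10}}\le X$. We have $\|P_Eu\|_{L^\infty L^2}\lesssim\delta N^{1/2+\varepsilon}$, so (Y3) gives $\|P_Eu\|_{L^4L^\infty}\lesssim\delta^{3/4}X^{1/4}N^{2\varepsilon}$. By Lemma 6,
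$$\|P_Nu\|_Y\lesssim\big(1+\delta^{3/2}X^{1/2}N^{4\varepsilon}\big)\|\tilde P_Nu\|_{L^\infty L^2}+X'^3.$$
Hence $X\lesssim\delta+\delta^{5/2}X^{1/2}+X'^3$, and so $X'\le X\lesssim\delta+X'^3$.

This holds on every subinterval $[0,\tau']$. Because $X<\infty$, the quantity $X'$ is continuous in $\tau'$, and it is $O(\delta)$ at $\tau'=0$. By continuity $X'\lesssim\delta$, and all three bounds follow. ∎

We now define the windows. For $N\ge16$, put
$$K=N^{-3/5},\qquad L=\lceil N^{1/5}\rceil.$$
For an integer $0\le\ell<L$, let $\mathcal I_\ell$ be the family of intervals $[(\ell+jL)K,(\ell+jL+L)K)$, $j\in\mathbb Z$, that meet $\{N\le|\xi|<2N\}$. They have length at most $2N^{-2/5}$ and lie in the support of $\Pi_N$. Set
$$E_I(f_1,f_2,f_3)=P_I(f_1\bar f_2f_3)-P_If_1\,\overline{P_If_2}\,P_If_3.$$

**Lemma 8.** *We have*
$$\frac1L\sum_{\ell}\Big(\sum_{I\in\mathcal I_\ell}\|E_I\|_{L^1L^2}^2\Big)^{1/2}\lesssim N^{-6/5}\prod_j\|\tilde f_j\|_Y+\prod_j\|f_j\|_{Z^{1/10}}.$$

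*Proof.* By Lemma 6, we may replace each $f_j$ by $\tilde f_j$. Write $f=(f_1,f_2,f_3)$. Then
$$E_I=P_I\mathcal F_K(f)-\mathcal F_K(P_If)+\big(P_I\mathcal N_K(f)-\mathcal N_K(P_If)\big).$$
The first two terms obey the claimed bound for every $\ell$, by (Y1) and (13) with $\Gamma=KN^2=N^{7/5}$.

In the last term, all input and output frequencies of the $k$-th summand lie in $[(k-3)K,(k+4)K)$. That summand therefore vanishes unless this interval contains an endpoint of $I$. For each $k$, this happens for $O(1)$ pairs $(\ell,I)$. By (Y3) and (Y1), the contribution is at most a constant times
$$L^{-1}N^{-1}\sum_k\prod_j\|f_j^{(k)}\|_Y\lesssim N^{-6/5}\prod_j\|f_j\|_Y.\qquad∎$$

## 5. The difference estimate

**Proposition 9.** *Let $u,u'$ be $\delta$-small solutions with $u(0)=u'(0)$. Let $w\in Z^{37\varepsilon}$ solve*
$$\mathcal Lw=\nu\big(w\bar uu+u'\bar wu+u'\overline{u'}w\big).\tag{14}$$
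*Then $\|w\|_{Z^{37\varepsilon}}\lesssim\|w(0)\|_{\mathcal H}$.*

Equation (14) holds for $w=u-u'$. When $u'=u$, it is the linearization of (1). Note that $37\varepsilon<\frac1{10}$.

*Proof.* Let $X=\|w\|_{Z^{37\varepsilon}}$ and $X_0=\|w(0)\|_{\mathcal H}$. Lemmas 6 and 7 give
$$\|P_Nw\|_Y\lesssim N^{1/2+\varepsilon}X_0+\delta^2N^{4\varepsilon}\|\tilde P_Nw\|_{L^\infty L^2}+\delta^2X.$$
It therefore suffices to prove
$$\|P_Nw\|_{L^\infty L^2}\lesssim N^{1/2+33\varepsilon}(X_0+X),\tag{15}$$
since then $X\lesssim X_0+\delta^2X$. For $N<16$, (15) is trivial.

Let $N\ge16$. Consider the five triples $(u,u,u)$, $(u',u',u')$, $(w,u,u)$, $(u',w,u)$ and $(u',u',w)$. By Markov's inequality, there is one $\ell$ for which the bound of Lemma 8 holds without averaging for all five. Fix it. For $I\in\mathcal I_\ell$ write $u_I=P_Iu$, and similarly $u_I'$ and $w_I$.

**Step 1: the model equation.** Let $\xi_0$ be the centre of $I$, and let $\omega_I$ be the quadratic Taylor polynomial of $\xi^4$ at $\xi_0$. Then
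$$|\xi^4-\omega_I(\xi)|\lesssim N|I|^3\lesssim N^{-1/5}\quad\text{on }I.\tag{16}$$
The equation
$$iv_t=\omega_I(D)v+\nu|v|^2v\tag{17}$$
is equivalent to (3) under the substitution
$$v=\sqrt2\,e^{i(\xi_0x-\xi_0^4t)}\,q\Big(t,\frac{x-4\xi_0^3t}{\sqrt6\,|\xi_0|}\Big),\qquad\|q\|_2\sim N^{-1/2}\|v\|_2.$$

Consider solutions of (17) with data $u_I(t)$ or $u_I'(t)$, where $t\in J$. They have $\|q\|_2^4\lesssim N^{4\varepsilon}$, and in setting (b) also $\|q\|_2^4\lesssim\delta^4\log N$. Apply Theorem 2 in setting (a), and (5) with $\delta$ small in setting (b). For such masses and for times at most $1$, both the $L^2$ Lipschitz constant of the flow $S_t$ of (17) and the norm of its linearized propagator are
$$\lesssim N^{32\varepsilon}.\tag{18}$$
Let $v_I(t)=S_tu_I(0)=S_tu'_I(0)$. By (4), $\|v_I\|_{L^4L^\infty}\lesssim N^{2\varepsilon}$.

**Step 2: $u_I$ and $u_I'$ are close to $v_I$.** The function $u_I$ solves (17) with the additional forcing
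$$e_I=\nu E_I(u,u,u)+(\partial_x^4-\omega_I(D))u_I.$$
By Lemmas 7 and 8 and (16), $\|e_I\|_{L^1L^2}\lesssim N^{3/10+15\varepsilon}$.

Let $t_j=jh$ with $h=t/n$. Then
$$u_I(t)-v_I(t)=\sum_{j=0}^{n-1}\big(S_{t-t_{j+1}}u_I(t_{j+1})-S_{t-t_{j+1}}S_hu_I(t_j)\big).$$
For fixed $N$, the functions $u_I(t)$ and their evolutions under (17) are bounded in $H^1\subset L^\infty$. So the $L^2$ energy estimate gives
$$\|u_I(t_{j+1})-S_hu_I(t_j)\|_2\le e^{C_Nh}\int_{t_j}^{t_{j+1}}\|e_I\|_2\,dt.$$
Apply (18), sum, and let $n\to\infty$. The same argument applies to $u'$, so
$$\|u_I-v_I\|_{L^\infty L^2}+\|u_I'-v_I\|_{L^\infty L^2}\lesssim N^{3/10+47\varepsilon}.\tag{19}$$

**Step 3: the equation for $w_I$.** We have
$$i\partial_tw_I=\omega_I(D)w_I+\nu\big(2|v_I|^2w_I+v_I^2\bar w_I\big)+e_I^1+e_I^2.$$
Here $e_I^1$ consists of $(\partial_x^4-\omega_I(D))w_I$ and the three terms $\nu E_I$ containing $w$, and
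$$e_I^2=\nu\big(|u_I|^2+|u_I'|^2-2|v_I|^2\big)w_I+\nu\big(u_Iu_I'-v_I^2\big)\bar w_I.$$
By Lemmas 7 and 8 and (16),
$$\|e_I^1\|_{\ell^2_IL^1L^2}\lesssim N^{3/10+47\varepsilon}X.$$
For $e_I^2$, place the difference in $L^\infty L^2$ and the other two factors in $L^4L^\infty$. By (19), Lemma 7 and (Y3),
$$\|e_I^2\|_{L^1L^2}\lesssim N^{3/10+47\varepsilon}\cdot N^{2\varepsilon}\cdot N^{-1/2}\|w_I\|_Y.$$
By (Y1), it follows that $\|e_I^2\|_{\ell_I^2L^1L^2}\lesssim N^{3/10+86\varepsilon}X$.

Apply Duhamel's formula for the linearization of (17), with the bound (18), and square-sum in $I$:
$$\|P_Nw\|_{L^\infty L^2}\lesssim N^{1/2+33\varepsilon}\big(X_0+N^{-1/5+85\varepsilon}X\big).$$
Since $85\varepsilon\le\frac15$, this is (15). ∎

From now on $\delta$ is fixed.

## 6. Global bounds and frequency tails

**Lemma 10.** *Let $\kappa\ge1$. Let $a$ be real, even, bounded and smooth. Assume that it is constant on $[-\kappa,\kappa]$ and that $|a^{(j)}(\xi)|\lesssim|\xi|^{-j}$ for $j=1,2$. Let $u$ be an $H^\infty$ solution on $J=[0,\tau]$, $\tau\le1$, with $\|P_Nu\|_Y\le A(\kappa+N)^{1/2+5\varepsilon}$ for all $N$. Then for $t\in J$,*
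$$\Big|\int a\,\big(|\hat u(t)|^2-|\hat u(0)|^2\big)d\xi\Big|\lesssim A^4\kappa^{-9/10}.$$

*Proof.* After symmetrization, the increment is a constant multiple of
$$\int_0^t\int_{\xi_1-\xi_2+\xi_3-\xi_4=0}\Delta a\;\hat u(\xi_1)\overline{\hat u(\xi_2)}\hat u(\xi_3)\overline{\hat u(\xi_4)},$$
where $\Delta a=a(\xi_1)-a(\xi_2)+a(\xi_3)-a(\xi_4)$. Decompose dyadically, and let $N_*$ and $N_0$ be the largest and smallest of the four dyadic frequencies. Only $\xi_*:=\max|\xi_j|\ge\kappa$ contributes, and there $\xi_*\sim N_*$.

With $p=\xi_1-\xi_2$ and $r=\xi_3-\xi_2$,
$$\Delta a=-pr\int_0^1\!\!\int_0^1a''(\xi_2+\theta p+\theta'r)\,d\theta\,d\theta'.$$
The same identity for $\xi^4$ shows that $\Omega=\xi_1^4-\xi_2^4+\xi_3^4-\xi_4^4$ satisfies $|\Omega|\sim|pr|\xi_*^2$.

If $|p|,|r|\le\xi_*/4$, then $|\Delta a|\lesssim|pr|\xi_*^{-2}$. Otherwise we may assume by symmetry that $|r|>\xi_*/4$. Since $a$ is even,
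$$|\Delta a|\le2|p|\sup_{|\xi|\ge\min|\xi_j|}|a'(\xi)|\lesssim|p|/(\kappa+N_0).$$
In both cases $|\Delta a/\Omega|\lesssim N_*^{-3}(\kappa+N_0)^{-1}$.

Represent each factor by truncated free waves. The time integral is then over an interval and has modulus at most $2/|\Omega|$. In the frequency integral, place the lowest-frequency factor and one other in $L^1_\xi$, and the remaining two in $L^2_\xi$. The dyadic term is bounded by a constant times
$$\frac{(N_*N_0)^{1/2}}{N_*^3(\kappa+N_0)}\prod_{j=1}^4\|P_{N_j}u\|_Y\lesssim A^4N_*^{-1+20\varepsilon}.$$
There are $O(\log^3(2N_*))$ terms for each $N_*\gtrsim\kappa$, and $20\varepsilon<\frac1{10}$. Summing proves the lemma. ∎

In both settings, $b\le1$ is even and decreasing in $|\xi|$. It satisfies
$$|b^{(j)}|\lesssim\langle\xi\rangle^{-j}b,\qquad b(\xi/\lambda)\lesssim\lambda^{1+2\varepsilon}b(\xi)\quad(\lambda\ge1).$$
Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

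**Tails.** Apply Lemmas 7 and 10 with $a=(1-\chi(\xi/R))b(\xi)/b(R)$ and $\kappa=R\ge1$. Every $\delta$-small $H^\infty$ solution satisfies
$$\int_{|\xi|\ge2R}b|\hat u(t)|^2d\xi\le\int_{|\xi|\ge R}b|\hat u(0)|^2d\xi+CR^{-9/10}.\tag{20}$$

**Almost conservation.** Put
$$a_\kappa=\chi(\xi/\kappa)+\big(1-\chi(\xi/\kappa)\big)\frac{b(\xi)}{b(\kappa)}\sim\min\Big(1,\frac{b(\xi)}{b(\kappa)}\Big),\qquad\mathcal E_\kappa(f)=\int a_\kappa|\hat f|^2d\xi.$$
Since $a_\kappa\gtrsim b$, there is $c_0\in(0,1)$, independent of $\kappa$, such that $\mathcal E_\kappa(f)\le4c_0$ implies $\|f\|_{\mathcal H}\le\delta$.

Suppose that an $H^\infty$ solution has $\mathcal E_\kappa(u)\le4c_0$ on $[0,\tau]\subset[0,1]$. Lemma 7 gives
$$\|P_Nu\|_Y\lesssim N^{4\varepsilon}(1+N/\kappa)^{1/2+\varepsilon}\le\kappa^{-1/2}(\kappa+N)^{1/2+5\varepsilon}.$$
So Lemma 10 applies with $A\sim\kappa^{-1/2}$. A continuity argument then gives the following for all large $\kappa$. If $\mathcal E_\kappa(u(0))\le2c_0$, then $u$ is $\delta$-small on $[0,1]$, and
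$$\sup_{[0,1]}\mathcal E_\kappa(u(t))\le\mathcal E_\kappa(u(0))+C\kappa^{-29/10}.\tag{21}$$

**Scaling.** The function $u^\lambda(t,x)=\lambda^{-2}u(t/\lambda^4,x/\lambda)$ is again a solution. For $\lambda\ge1$, at corresponding times,
$$\lambda^{-3}\|u\|_{\mathcal H}^2\le\|u^\lambda\|_{\mathcal H}^2\lesssim\lambda^{-2+2\varepsilon}\|u\|_{\mathcal H}^2,\qquad\mathcal E_\kappa(u^\lambda)\lesssim\kappa^{1+2\varepsilon}\|u^\lambda\|_{\mathcal H}^2.\tag{22}$$
Take $\lambda=\kappa^{3/5}$. Then $\mathcal E_\kappa(u^\lambda(0))\lesssim\kappa^{-1/6}\|u_0\|_{\mathcal H}^2$. Iterating (21) $\lceil\lambda^4T\rceil$ times adds $O((1+T)\kappa^{-1/2})$.

Hence, given $R_0$ and $T$, the choice $\kappa=C(1+R_0+T)^{12}$ ensures that all $H^\infty$ solutions with $\|u_0\|_{\mathcal H}\le R_0$ satisfy
$$\mathcal E_\kappa(u^\lambda(t))\le2c_0\quad\text{for }0\le t\le\lceil\lambda^4T\rceil.\tag{23}$$
By (22), $\sup_{[0,T]}\|u\|_{\mathcal H}\le\lambda^{3/2}\delta$. This is the polynomial bound of Theorem 1 for smooth data.

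## 7. Proof of Theorem 1

By the symmetry $u\mapsto\bar u(-t,\cdot)$, it suffices to treat positive times.

**Uniqueness.** Let $u,u'$ be solutions on $[0,T]$ with the same data. By (22), we may rescale so that both have $\mathcal H$ norm at most $\delta$ throughout. Scaling preserves membership in $Z^{5\varepsilon}$. Apply Proposition 9 with $w=u-u'$ on successive intervals of length at most $1$. It gives $u=u'$.

**Existence and continuity.** Let $u_n$ be $H^\infty$ solutions whose data are Cauchy in $\mathcal H$, and fix $T$. Rescale so that (23) holds for all $n$. Suppose inductively that $u_n(j)$ is Cauchy in $\mathcal H$ for an integer $0\le j<\lceil\lambda^4T\rceil$.

By convexity, the data $(1-\theta)u_n(j)+\theta u_m(j)$, $0\le\theta\le1$, satisfy $\mathcal E_\kappa\le2c_0$. Their solutions are therefore $\delta$-small on $[j,j+1]$. Apply Proposition 9 to the $\theta$-derivative and integrate in $\theta$:
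$$\|u_n-u_m\|_{Z^{37\varepsilon}([j,j+1])}\lesssim\|u_n(j)-u_m(j)\|_{\mathcal H}.\tag{24}$$
By (20), the frequency tails of $u_n(t)$ are small in $\mathcal H$, uniformly in $n$ and $t\in[j,j+1]$. Together with (24), this shows that $u_n$ is Cauchy in $C([j,j+1];\mathcal H)$. The induction continues.

The limit lies in $Z^{5\varepsilon}$, by Lemma 7 and the convergence of each $P_Nu_n$ in $Y$. It solves (1) because the convergence holds in $Z^{1/10}$.

Thus the smooth flow maps Cauchy sequences in $\mathcal H$ to Cauchy sequences in $C([0,T];\mathcal H)$. Since $H^\infty$ is dense, the flow extends continuously to $\mathcal H$, and the extension consists of solutions. The polynomial bound passes to the limit.

Finally, fix a large $\kappa$. A sufficiently small ball of $\mathcal H$ lies in $\{\mathcal E_\kappa\le2c_0\}$, so (24) holds there on $[0,1]$ without rescaling. Since $Z^{37\varepsilon}\subset L^\infty H^{-1}$, this gives (2). ∎

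## 8. Proof of Theorem 3

We use the classical modulational instability of a long plane wave. Fix $0<\gamma<-1-2s$. For large $N$, put $L=N^\gamma$ and $t_*=(4k+2)\log N$. The substitution $u=e^{i(Nx-N^4t)}v(t,y)$, with $y=(x-4N^3t)/N$, turns (1) into
$$iv_t=p(D)v-|v|^2v,\qquad p(\eta)=6\eta^2+4N^{-2}\eta^3+N^{-4}\eta^4.$$
Take $v(0)=\chi(y/L)$, with $\chi$ as in Section 6. Then $\|u(0)\|_{H^s}^2\lesssim N^{2s+1+\gamma}$, which is a negative power of $N$.

**The background solution.** Construct an approximate solution $\sum_{j<n}L^{-j}e^{it\chi^2}z_j$ by matching powers of $L$. Here all functions are evaluated at $y/L$, $z_0=\chi$, and $N^{-2},N^{-4}$ are treated as bounded coefficients. For $j\ge1$,
$$i\partial_tz_j+2\chi^2\operatorname{Re}z_j=F_j,\qquad z_j(0)=0,$$
where $F_j$ is a polynomial in $t$ and in the earlier $z_i$, their conjugates and their derivatives.

This system is triangular in $(\operatorname{Re}z_j,\operatorname{Im}z_j)$. By induction, all derivatives of $z_j$ grow polynomially in $t$, uniformly in $N$. Moreover $z_j$ vanishes for $|y|\ge2L$, and if $j\ge1$ it vanishes for $|y|\le L$.

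For $t\le t_*$ and large $N$, the approximate solution has $W^{1,\infty}$ norm at most $2$, and its residual is $O(L^{1-n})$ in $H^1$. Gronwall's inequality in $H^1$ loses only $e^{Ct_*}$, with $C$ independent of $n$. Taking $n$ large, we obtain for every $A$ and all $0\le t\le t_*$
$$|v|\le3,\qquad v=e^{it}+O_A(N^{-A})\quad\text{on }|y|\le L.\tag{25}$$

**The linearization.** The linearization about $e^{it}$ has solutions $e^{it}z$, where $iz_t=p(D)z-z-\bar z$. Let $\hat z(0)$ be a fixed nonzero bump supported close to $\eta=6^{-1/2}$. On its support put $c=6\eta^2+N^{-4}\eta^4-1$ and $g=\sqrt{1-c^2}\ge\frac12$. Solving the $2\times2$ system for $(\hat z(\eta),\overline{\hat z(-\eta)})$ gives there
$$|\hat z(t,\eta)|=\big|\cosh gt-icg^{-1}\sinh gt\big|\,|\hat z(0,\eta)|\ge\tfrac12e^{t/2}|\hat z(0,\eta)|.$$
The same explicit solution gives $\|\partial_\eta^j\hat z(t)\|_2\lesssim_j\langle t\rangle^je^t$. Hence $\|z(t)\|_{L^2(|y|\ge L)}=O_A(N^{-A})$ for $t\le t_*$.

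By (25) and Gronwall's inequality, the solution of the linearization about $v$ with data $z(0)$ equals $e^{it}z+O_A(N^{-A})$ in $L^2$. In the original variables we obtain a linearized solution $w$ about $u$ with
$$\|w(t_*)\|_{H^{-k}}\gtrsim N^{-2k}e^{t_*/2}\|w(0)\|_{H^k}=N\|w(0)\|_{H^k}.$$
Rescaling $t_*$ to $T$ changes all these norms by at most powers of $\log N$. So the data still tend to $0$ in $H^s$, while the derivative of the time-$T$ flow is unbounded from $H^k$ to $H^{-k}$. This rules out the stated inequality. ∎
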